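\documentclass[twoside,12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\centerline{{\Large Prequantization and Exact Dirac Structures}}

\vspace*{.7cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Weinstein and Zambon showed that the circle bundle $Q$ prequantizing a Dirac manifold carries a Dirac-Jacobi structure. We give a short proof of their theorem, and of its converse, directly from the definitions. The prequantization condition says that the Dirac structure, pulled back to $Q$, has a distinguished primitive. This primitive is an affine subbundle of $TQ\oplus T^*Q$, and the Dirac-Jacobi structure is spanned by its lift to the null cone. All the generators are then of the same kind, and only one bracket has to be computed.
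\end{abstract}

\section{Introduction}

In Souriau's prequantization \cite{So} of a symplectic manifold $(P,\omega)$, one passes to a circle bundle $\pi:Q\to P$ on which $\omega$ becomes exact. The contact structure of $Q$ is nothing but the chosen primitive of $\pi^*\omega$. Chinea, Marrero and de Le\'on \cite{CMdL} extended the construction to Poisson manifolds, and Weinstein and Zambon (\cite{WZ}, Thm.~4.1) extended it to all Dirac manifolds $(P,L)$. In this generality $Q$ carries a Dirac-Jacobi structure $\bar L$, which is defined by listing generators. The purpose of this note is to show that $\bar L$ is still nothing but a primitive, and that this observation gives a simpler proof of the theorem.

\subsection{Earlier proofs}

The proof in \cite{WZ} works with three kinds of generators, one of which involves an auxiliary choice. Isotropy and independence of the choice are checked on these generators. Integrability is then tested on triples of generators, using the fact that $\langle[\cdot,\cdot],\cdot\rangle_+$ is a totally skew-symmetric tensor on an isotropic subbundle. That fact is quoted from Iglesias and Marrero (\cite{IM}, Sect.~2.1), who obtain it by expanding the expression for three arbitrary sections as a cyclic sum.

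The shortest integrability argument known to us is that of Zambon and Zhu (\cite{ZZ}, Thm.~2.11 and Remark~2.13). They realize the span $\bar L_0$ of the first two kinds of generators as the transformation algebroid of a central extension of $L$, check that its inclusion preserves brackets, and again use the tensor of \cite{IM} to adjoin the last generator. They also characterize $\bar L$ intrinsically as one of the two maximal isotropic subbundles containing $\bar L_0$. The other one comes from the pullback of $L$.

\subsection{The approach through primitives}

We start from the pullback of $L$ instead, and we generate $\bar L$ by an affine hyperplane parallel to $\bar L_0$. Isotropy becomes the single identity \eqref{dist}. Independence of the auxiliary choice is automatic, since the construction does not use it. Integrability comes from one bracket, and the only calculus needed beyond Cartan's formula is the expression for the differential of a 1-form. The place of the tensor of \cite{IM} is taken by the subtraction of two instances of Equation \eqref{key}. No horizontal lift is ever differentiated, and no result of \cite{IM}, \cite{WZ} or \cite{ZZ} is used.

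Several ingredients have a history. Our lift is the classical embedding of a pseudo-euclidean space in a null cone, familiar from conformal geometry. Proposition \ref{exact} contains as special cases the Dirac-Jacobi structures that Wade (\cite{Wa}, Sect.~4) attached to 1-forms and to homogeneous Poisson manifolds. Schnitzer and Vitagliano (\cite{SV}, Prop.~2.2.18) have an analogous construction for homogeneous generalized complex structures. Pullbacks of Dirac structures \cite{BuR} and the use of a metric to exchange vectors with covectors (see for example \cite{Gua}) are standard, and we prove what we need about them.

\subsection{Organization of the paper}

Section \ref{defs} fixes the notation. Section \ref{secexact} associates a Dirac-Jacobi structure to a Dirac structure with a primitive, and Section \ref{spaces} deduces the prequantization theorem. Section \ref{remarks} records some by-products.

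\section{Dirac and Dirac-Jacobi manifolds}\label{defs}

Our conventions are those of \cite{WZ}. For a manifold $M$, let $\cE^1(M)=(TM\times\RR)\oplus(T^*M\times\RR)$. Sections $s_i=(X_i,f_i)\oplus(\xi_i,g_i)$ have the pairing
\[
\langle s_1,s_2\rangle_+=\tfrac12\big(\xi_1(X_2)+\xi_2(X_1)+g_1f_2+g_2f_1\big)
\]
and the skew-symmetric bracket
\begin{equation}\label{bracket}
\begin{split}
[s_1,s_2]={}&\big([X_1,X_2],\;X_1\cdot f_2-X_2\cdot f_1\big)\\
&\oplus\Big(\cL_{X_1}\xi_2-\cL_{X_2}\xi_1+\tfrac12 d\big(\xi_1(X_2)-\xi_2(X_1)\big)+f_1\xi_2-f_2\xi_1\\
&\qquad\quad+\tfrac12(g_2df_1-g_1df_2-f_1dg_2+f_2dg_1),\\
&\qquad X_1\cdot g_2-X_2\cdot g_1+\tfrac12\big(\xi_1(X_2)-\xi_2(X_1)-f_2g_1+f_1g_2\big)\Big).
\end{split}
\end{equation}
Setting $f_i=g_i=0$ and discarding the scalar components gives the pairing and the Courant bracket of $TM\oplus T^*M$. For sections $e_i=X_i\oplus\xi_i$ with $\langle e_1,e_2\rangle_+=0$, the latter reads
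\begin{equation}\label{courant}
[e_1,e_2]=[X_1,X_2]\oplus(\cL_{X_1}\xi_2-i_{X_2}d\xi_1).
\end{equation}

\begin{definition}[\cite{Co}, \cite{Wa}]
A subbundle is {\bf integrable} if its sections are closed under the bracket. An integrable maximal isotropic subbundle of $TM\oplus T^*M$ is a {\bf Dirac structure}, and one of $\cE^1(M)$ is a {\bf Dirac-Jacobi structure}.
\end{definition}

An isotropic subbundle is maximal when its rank is half that of the ambient bundle, and it then equals its orthogonal. Replacing $s_2$ by $\phi s_2$ in \eqref{bracket} gives
\[
[s_1,\phi s_2]=\phi[s_1,s_2]+(X_1\cdot\phi)s_2-\langle s_1,s_2\rangle_+\big((0,0)\oplus(d\phi,0)\big).
\]
So, for either bracket, the integrability of an isotropic subbundle may be tested on any family of sections spanning its fibers.

Let $D$ be a Dirac structure on $M$, with projection $\rho:D\to TM$, and let $\theta\in\Gamma(D^*)$. For sections $e=X\oplus\xi$ and $e'=X'\oplus\xi'$ of $D$, the formulas
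\begin{align*}
\Upsilon_D(e,e')&=\tfrac12\big(\xi(X')-\xi'(X)\big)=\xi(X'),\\
d_D\theta(e,e')&=X\cdot\theta(e')-X'\cdot\theta(e)-\theta([e,e'])
\end{align*}
define sections of $\wedge^2D^*$. Note that $d_D\rho^*\sigma=\rho^*d\sigma$ for every 1-form $\sigma$ on $M$.

\section{Exact Dirac manifolds}\label{secexact}

We call $\theta\in\Gamma(D^*)$ a {\bf primitive} of the Dirac structure $D$ if $d_D\theta=\Upsilon_D$, and we call $D$ {\bf exact} if it has one. In this section we turn primitives into Dirac-Jacobi structures.

\begin{definition}
The {\bf null lift} of $v=Y\oplus\eta\in TM\oplus T^*M$ is
\[
\hat v=(Y,1)\oplus(\eta,-\eta(Y))\in\cE^1(M).
\]
\end{definition}

Since $\eta(Y)=\langle v,v\rangle_+$, we have
\begin{equation}\label{dist}
\langle\hat v,\hat w\rangle_+=-\tfrac12\langle v-w,v-w\rangle_+.
\end{equation}

The bundle map $v\mapsto2\langle v,\cdot\rangle_+|_D$ is onto $D^*$ and has kernel $D$. The vectors that it sends to a given $\theta\in\Gamma(D^*)$ therefore form an affine subbundle modeled on $D$. We call them the {\bf representatives} of $\theta$, and we denote by $\bar D_\theta\subset\cE^1(M)$ the fiberwise span of their null lifts.

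If $v$ represents $\theta$ and $e=X\oplus\xi\in D$, then $\langle v+e,v+e\rangle_+=\langle v,v\rangle_++\theta(e)$. Hence
\[
\widehat{v+e}=\hat v+e^\theta,\qquad\text{where }e^\theta:=(X,0)\oplus(\xi,-\theta(e)).
\]
For any section $v$ representing $\theta$ we thus have
\begin{equation}\label{span}
\bar D_\theta=\{e^\theta:e\in D\}\oplus\RR\hat v.
\end{equation}

\begin{proposition}\label{exact}
For every Dirac structure $D$ and every $\theta\in\Gamma(D^*)$, $\bar D_\theta$ is a maximal isotropic subbundle of $\cE^1(M)$. It is a Dirac-Jacobi structure if and only if $\theta$ is a primitive of $D$.
\end{proposition}

\begin{proof}
By \eqref{span}, $\bar D_\theta$ is a smooth subbundle of rank $\dim M+1$, and by \eqref{dist} it is isotropic. To decide integrability we need only the bracket $[\hat v,\widehat{v+e}]=[\hat v,e^\theta]$, where the section $v=Y\oplus\eta$ represents $\theta$ and $e=X\oplus\xi\in\Gamma(D)$. Substituting in \eqref{bracket} and using $\theta(e)=\eta(X)+\xi(Y)$, we get
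\begin{equation}\label{one}
[\hat v,e^\theta]=([Y,X],0)\oplus\big(\zeta,\;-Y\cdot\theta(e)+X\cdot\eta(Y)-\xi(Y)\big),
\end{equation}
where
\begin{align*}
\zeta&=\cL_Y\xi-\cL_X\eta+\tfrac12d\big(\eta(X)-\xi(Y)\big)+\xi+\tfrac12d\big(\theta(e)\big)\\
&=\cL_Y\xi-i_Xd\eta+\xi.
\end{align*}
Put $z=[Y,X]\oplus\zeta$. Then $2\langle v,z\rangle_+=\eta([Y,X])+d\eta(Y,X)+Y\cdot\xi(Y)+\xi(Y)$. The first two terms add up to $Y\cdot\eta(X)-X\cdot\eta(Y)$, so
\begin{equation}\label{key}
2\langle v,z\rangle_+=Y\cdot\theta(e)-X\cdot\eta(Y)+\xi(Y).
\end{equation}
Thus the last entry of \eqref{one} is $-2\langle v,z\rangle_+$. By \eqref{span}, the bracket lies in $\bar D_\theta$ exactly when $z$ lies in $D$, and it then equals $z^\theta$.

Equation \eqref{key} holds for every representative of $\theta$, so we may replace $v$ by $v+e'$, where $e'=X'\oplus\xi'\in\Gamma(D)$. This adds $\theta(e')$ to $\eta(Y)$. By \eqref{courant}, it adds the section $[e',e]$ of $D$ to $z$. Subtracting the two instances of \eqref{key} leaves
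\[
2\langle e',z\rangle_++\theta([e',e])=X'\cdot\theta(e)-X\cdot\theta(e')+\xi(X'),
\]
that is,
\[
2\langle e',z\rangle_+=(\Upsilon_D-d_D\theta)(e,e').
\]
Since $D$ equals its orthogonal, $z$ lies in $D$ for all $v$ and $e$ if and only if $d_D\theta=\Upsilon_D$.
\end{proof}

\begin{example}
Let $D$ be the graph of a closed 2-form $\omega$, and let $v=0\oplus\sigma$. Then $\bar D_\theta$ consists of the vectors $(X,f)\oplus(i_X\omega+f\sigma,-\sigma(X))$, and it is integrable if and only if $d\sigma=\omega$. This is the precontact structure of \cite{Wa}. If instead $D$ is the graph of a Poisson bivector $\Lambda$ and $v=-Z\oplus0$, the condition $z\in D$ becomes the homogeneity condition $\cL_Z\Lambda=-\Lambda$.
\end{example}

\section{The prequantization theorem}\label{spaces}

Let $(P,L)$ be a Dirac manifold, $\Omega$ a closed integral 2-form on $P$, and $\beta$ a section of $L^*$. Let $\pi:Q\to P$ be a principal $U(1)$-bundle with a connection form $\sigma$ such that $d\sigma=\pi^*\Omega$. We write $E$ for the generator of the action, so that $\sigma(E)=1$, and $X^H$ for the horizontal lift of $X\in TP$. The {\bf prequantization condition} is
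\begin{equation}\label{cond}
\rho^*\Omega=\Upsilon_L+d_L\beta.
\end{equation}
The following statement is Theorem 4.1 of \cite{WZ}, together with its converse.

\begin{theorem}\label{main}
There is an isotropic section $A\oplus\alpha$ of $TP\oplus T^*P$ with $2\langle A\oplus\alpha,\cdot\rangle_+|_L=\beta$. For any such section, the direct sum
\begin{align*}
\bar L={}&\big\{(X^H+\beta(X\oplus\xi)E,0)\oplus(\pi^*\xi,0):X\oplus\xi\in L\big\}\\
&\oplus\;\RR\big((-E,0)\oplus(0,1)\big)\;\oplus\;\RR\big((-A^H,1)\oplus(\sigma-\pi^*\alpha,0)\big)
\end{align*}
is a maximal isotropic subbundle of $\cE^1(Q)$ which does not depend on $A\oplus\alpha$. It is a Dirac-Jacobi structure if and only if \eqref{cond} holds.
\end{theorem}

\begin{proof}
Use a riemannian metric to identify $T^*P$ with $TP$. For the resulting euclidean metric on $L$, the functional $\beta$ is the inner product with a section $X_0\oplus\xi_0$ of $L$. Then $A\oplus\alpha:=\xi_0\oplus X_0$ represents $\beta$, and it is isotropic because $X_0\oplus\xi_0$ is.

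Now consider the pullback $D=\{Y\oplus\pi^*\xi:\pi_*Y\oplus\xi\in L\}$, an isotropic subbundle of rank $\dim Q$. Let $p:D\to L$ be the fiberwise surjection $Y\oplus\pi^*\xi\mapsto\pi_*Y\oplus\xi$. The sections of $D$ that project under $p$ to sections of $L$ span $D$. The bracket of two of them is again such a section, and it projects to the bracket of their projections, because every operation in \eqref{courant} is natural for $\pi$-related vector fields and pulled-back forms. Hence $D$ is a Dirac structure and $d_Dp^*\beta=p^*d_L\beta$. Set
\[
\theta=\rho^*\sigma-p^*\beta\in\Gamma(D^*).
\]
Then $d_D\theta=p^*(\rho^*\Omega-d_L\beta)$, while $\Upsilon_D=p^*\Upsilon_L$. So \eqref{cond} says precisely that $\theta$ is a primitive of $D$.

Since $D$ and $\theta$ do not involve $A\oplus\alpha$, the theorem follows from Proposition \ref{exact} once we know that $\bar L=\bar D_\theta$. This is read off from \eqref{span}. Indeed, $D$ is the direct sum of the bundle of vectors $(X^H+\beta(X\oplus\xi)E)\oplus\pi^*\xi$, on which $\theta=0$, and the span of the vector $-E\oplus0$, on which $\theta=-1$. Applying $e\mapsto e^\theta$ gives the first two summands of $\bar L$. Finally, $v=-A^H\oplus(\sigma-\pi^*\alpha)$ represents $\theta$ and has $\langle v,v\rangle_+=\alpha(A)=0$, so $\hat v$ is the generator of the third summand.
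\end{proof}

\section{Final remarks}\label{remarks}

\subsection{Dependence on choices}

The isotropy of $A\oplus\alpha$ served only to make the last entry of $\hat v$ vanish. Any representative of $\beta$ yields the same $\bar L$, provided that the third generator is written as $(-A^H,1)\oplus(\sigma-\pi^*\alpha,-\alpha(A))$.

Moreover, $\sigma$ and $\beta$ enter only through $\theta$. In particular, for any 1-form $\gamma$ on $P$, the pair $(\sigma+\pi^*\gamma,\beta+\rho^*\gamma)$ gives the same structure as $(\sigma,\beta)$. This recovers Lemma 4.1 of \cite{WZ} without computation.

\subsection{The Lie algebroid of the prequantization}

When \eqref{cond} holds, the proof of Proposition \ref{exact} also gives all the brackets of $\bar L$. We found that $[\hat v,e^\theta]=z^\theta$. Replacing $v$ by $v+e'$ and subtracting gives $[(e')^\theta,e^\theta]=[e',e]^\theta$. Thus $e\mapsto e^\theta$ identifies the pullback Dirac structure $D$ with the subalgebroid $\bar L_0$ of \cite{ZZ}. The remaining generator $\hat v$, with $v=Y\oplus\eta$, acts on the sections of $D$ by
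\[
X\oplus\xi\;\longmapsto\;[Y,X]\oplus(\cL_Y\xi-i_Xd\eta+\xi).
\]

\end{document}
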